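\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tball}{\mathbb{B}^d}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bis}{bis}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\iq}{iq}
\renewcommand{\epsilon}{\varepsilon}

\title{Random Voronoi diagrams in tropical and arbitrary norms}
\author{Claude}
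\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the expected number of Voronoi vertices of Poisson sites for every convex distance function on $\R^d$, without assuming smoothness or strict convexity.
  The $d$th root of the number of vertices per site is, up to a bounded factor, the least isoperimetric quotient of an affine image of the unit ball.
  In no dimension does any norm improve on the Euclidean one by more than a factor of~$\sqrt2$.
  When the vertices are counted with their orientations, ellipsoids are instead the unique maximizers for $d\geq 3$.
  For the tropical norm we obtain a closed formula.
  It also gives the asymptotic number of vertices for $n$ random sites in any convex body, which is linear in~$n$.
\end{abstract}

\maketitle

\section{Introduction}

Every convex body $K\subset\R^d$ with the origin in its interior defines a \emph{convex distance function}
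\[
  \dist(a,x) \ = \ \min\{r\geq 0 : x-a\in rK\} \enspace,
\]
which comes from a norm if $K=-K$.
A discrete set of sites then has a Voronoi diagram.
Its \emph{vertices} are the points with at least $d+1$ nearest sites.

From dimension three on, little of the Euclidean theory of these diagrams survives.
Icking, Klein, L\^e and Ma \cite{IKLM} showed that four sites may have arbitrarily many circumcenters, and that this can be stable under perturbation.
Tight worst-case bounds were obtained for particular bodies, such as cubes and simplices, in \cite{BSTY}.
Criado, Joswig and Santos \cite{CJS} studied the tropical norm $\max_i x_i-\min_i x_i$ on $\R^{d+1}/\R\ones$.
They found multiple circumcenters there too, gave an algorithm with expected running time $O(n^d\log n)$, and asked whether the subdivisions of size $\Theta(n^d)$ behind it can be made smaller.

In the Euclidean case typical diagrams are far smaller than the worst ones.
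For Poisson sites in $\R^3$ there are $24\pi^2/35$ vertices per site, by a computation of Meijering \cite{Meijering}, and the corresponding constant is known in every dimension; see \cite{Moller}, \cite[\S10.2]{SW}.
Dwyer \cite{Dwyer} proved a linear bound for uniform sites in a ball.
For $p$-norms, the expected number of regions of weighted higher order diagrams is bounded in \cite{BFGLR}.

Our subject is the number $\nu(K)$ of vertices per site for an arbitrary body $K$, and the way it depends on~$K$.
It is not obvious that this number is finite.
Indeed, there is a norm on $\R^3$ for which four random sites have infinitely many circumcenters with positive probability; see Example~\ref{exm:infinite}.
Nevertheless, our first main result, Theorem~\ref{thm:density}, says that always
\begin{equation}\label{eq:main}
  \nu(K) \ = \ \frac{d^{d-1}}{d+1}\,\vol(K)\;\E\left|\det\begin{pmatrix}1&\cdots&1\\ u_0&\cdots&u_d\end{pmatrix}\right| \enspace,
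\end{equation}
where the $u_i$ are independent random normals of $K$, as defined in Section~\ref{sec:normals}.

This turns the comparison of norms into a problem of affine isoperimetry.
Let $B$ be the Euclidean unit ball.
Theorem~\ref{thm:euclid} states that
\[
  \nu(K) \ \geq \ \nu(B)/\sqrt2
\]
for every norm in every dimension.
Its proof relies on the recent solution of Petty's conjecture on projection bodies \cite{CFLXX}, \cite{OpenAI}.
We expect that the factor $\sqrt2$ is unnecessary, but we have not been able to remove it.
By Theorem~\ref{thm:iq} the quantity $\nu(K)^{1/d}$ has the order of the least isoperimetric quotient among the affine images of~$K$.
So it ranges from order $\sqrt d$, for the Euclidean and the $L_1$ norm, to order $d$, for the maximum norm and the tropical norm.

Outside Euclidean geometry a Voronoi vertex may be \emph{inverted}: the regions around it may be arranged with the opposite orientation to their sites.
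Our second main result, Theorem~\ref{thm:signed}, expresses the signed number of vertices through the hyperplane sections of~$K$.
It follows that, for $d\geq3$, this number is largest exactly for ellipsoids.
Thus whatever a norm has in excess of the Euclidean number of vertices, at least half as many vertices are inverted.

For polyhedral norms the constant $\nu(K)$ also governs finite diagrams.
By Theorem~\ref{thm:finite} the diagram of $n$ uniform sites in any convex body has $(\nu(K)+o(1))\,n$ vertices on average, including those far from the sites.
For the tropical norm $\nu(K)$ is a sum over unicyclic graphs, which we evaluate in Theorem~\ref{thm:tropical}.
In dimension three it equals $31/4$.
For the asymmetric tropical distance of Amini and Manjunath \cite{AM} it equals $d^{d-1}$.
All our bounds concern the average case; we do not address the worst case.

Section~\ref{sec:normals} introduces the random normals.
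In Section~\ref{sec:bisectors} we show that almost all sites are in general position, for every $K$, and we learn how to integrate over circumcenters.
Section~\ref{sec:vertices} contains the results on arbitrary bodies, and Section~\ref{sec:tropical} those on polyhedral and tropical norms.

\section{Random normals of the unit ball}
\label{sec:normals}

Throughout, $d\geq2$, and $K\subset\R^d$ is a convex body of volume $V$ with the origin in its interior.
The sites at distance at most $r$ from a point $x$ are those in $x-rK$.
For $v_0,\dots,v_d\in\R^d$ we write $[v]=[v_0,\dots,v_d]$ for the determinant with rows $(1,v_i)$.

A \emph{normal} at $p\in\partial K$ is a vector $u$ with $\langle u,p\rangle=1$ and $\langle u,y\rangle\leq1$ for all $y\in K$.
The normals at $p$ form a compact convex set, namely the subdifferential of $\dist(0,\cdot)$ at any positive multiple of~$p$.
Let $S$ be the surface measure on $\partial K$.
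At $S$-almost every $p$ the normal is unique.
It then equals $u(p)=\theta(p)/h(p)$, where $\theta(p)$ is the outer Euclidean unit normal and $h(p)=\langle\theta(p),p\rangle$.
The \emph{cone measure} is the probability measure
\[
  \mathrm{d}\mu \ = \ \frac{h}{d\cdot V}\dd S
\]
on $\partial K$.
In all expectations below, $p_0,\dots,p_d$ are independent with law $\mu$, and $u_i=u(p_i)$.
For a polytope this amounts to choosing each facet with probability proportional to the volume of the pyramid over it.

For a continuously differentiable function $F$ the divergence theorem gives the identity
\begin{equation}\label{eq:div}
  d\cdot V\int_{\partial K}F\cdot(1,u)\dd\mu \ = \ \int_K\bigl(d\cdot F+\langle y,\nabla F\rangle,\ \nabla F\bigr)\dd y
\end{equation}
in $\R^{d+1}$.
In particular, $\E u_0=0$.

The \emph{projection body} $\Pi K$ is the zonoid with support function $y\mapsto\frac12\int|\langle\theta,y\rangle|\dd S$.
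By the volume formula for zonoids,
\begin{equation}\label{eq:D}
  \begin{split}
  D(K) \ := \ \frac{d!\,\vol(\Pi K)}{V^{d-1}} \ &= \ \frac1{V^{d-1}}\int_{(\partial K)^d}|\det(\theta_1,\dots,\theta_d)|\dd S^d \\
  &= \ d^d\,V\;\E|\det(u_1,\dots,u_d)| \enspace.
  \end{split}
\end{equation}

Finally, let $\epsilon_1,\epsilon_2,\dots$ be independent uniform signs, and put $c_k=\E|\epsilon_1+\dots+\epsilon_k|$.
It is elementary that $c_{2m-1}=c_{2m}=2m\binom{2m}{m}4^{-m}$, and that
\begin{equation}\label{eq:ck}
  \sqrt{k/2} \ \leq \ c_k \ \leq \ \sqrt k \enspace.
\end{equation}

\section{Bisectors in arbitrary norms}
\label{sec:bisectors}

The \emph{bisector} $\bis(a_1,\dots,a_k)$ of $k\geq2$ distinct sites is the set of points $x$ for which $\dist(a_i,x)$ does not depend on~$i$.
We denote this common distance by $r$, and we call $p_i=(x-a_i)/r\in\partial K$ the \emph{contact points} of~$x$.
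For $k=d+1$ the points of the bisector are the \emph{circumcenters} of the sites.

\subsection{General position}

\begin{definition}
  The sites $a_1,\dots,a_k$ are \emph{transversal} if, for every point of their bisector, every choice of one normal at each contact point is affinely independent.
\end{definition}

Sard's theorem does not apply to a general convex body.
Instead we use the theorem of Ewald, Larman and Rogers \cite{ELR}: the directions of the line segments in the boundary of a convex body in $\R^m$, where $m\geq2$, form a null set in the unit sphere.
That theorem is an established source of general position statements in integral geometry; see, e.g., \cite{FPR}.

\begin{theorem}\label{thm:transversal}
  For every $K$ and every $k\geq 2$, almost all $k$-tuples of sites are transversal.
\end{theorem}

\begin{proof}
  Let $\pi$ be the quotient map from $(\R^d)^k$ to $L=(\R^d)^k/\{(x,\dots,x):x\in\R^d\}$.
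  For $I\subset[k]$ let $K^I$ consist of the tuples $(y_1,\dots,y_k)$ with $y_i\in K$ for $i\in I$ and $y_i=0$ otherwise.
  Then
  \[
    C_I \ = \ \conv\bigl(\pi(K^I)\cup-\pi(K^{[k]\setminus I})\bigr)
  \]
  is a convex body in $L$ with the origin in its interior.
  We show that if a tuple $a$ of distinct sites is not transversal, then $\pi(a)$ is parallel to a segment in the boundary of some~$C_I$.
  The claim then follows from \cite{ELR}.

  Let $x$ be a point of the bisector with normals $u_i$ at its contact points $p_i$ such that $\sum\lambda_iu_i=0$ and $\sum\lambda_i=0$ for some $\lambda\neq0$.
  Put $I=\{i:\lambda_i>0\}$, and scale $\lambda$ so that $\sum_{i\in I}\lambda_i=1$.
  The linear function $\Lambda(y)=\sum\lambda_i\langle u_i,y_i\rangle$ is well defined on $L$, and it is at most $1$ on $C_I$.
  Write $p=(p_1,\dots,p_k)$ as $p'+p''$ with $p'\in K^I$ and $p''\in K^{[k]\setminus I}$.
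  Then $\Lambda$ takes the value $1$ at both $\pi(p')$ and $-\pi(p'')$.
  So the segment between these two points lies in $\partial C_I$.
  Their difference is $\pi(p)=-\pi(a)/r\neq0$.
\end{proof}

\begin{corollary}\label{cor:isolated}
  Almost every $(d+2)$-tuple of sites has an empty bisector.
  For almost every $(d+1)$-tuple the circumcenters are isolated, and at each of them $[u][p]$ is non-zero, with a sign that does not depend on the choice of normals.
\end{corollary}

\begin{proof}
  The first claim holds because $d+2$ normals are affinely dependent.
  Now let $a_0,\dots,a_d$ be transversal and affinely independent, and let $x$ be a circumcenter.
  Then $[p]\neq0$.
  Also, $[u]$ has no zero on the connected set of all choices of normals.

  Suppose that circumcenters $x_m\neq x$, with radii $r_m$, converge to~$x$.
  Choose normals $u_i$ for $x$ and $u_{i,m}$ for $x_m$.
  By convexity,
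  \[
    \langle u_i,x_m-x\rangle \ \leq \ r_m-r \ \leq \ \langle u_{i,m},x_m-x\rangle \enspace.
  \]
  So one hyperplane meets all $d+1$ segments from $u_i$ to $u_{i,m}$.
  Along a subsequence the intersection points converge to normals at the contact points of~$x$.
  These normals are affinely dependent, which is a contradiction.
\end{proof}

We call a circumcenter \emph{positive} if $[u][p]>0$, and \emph{inverted} if $[u][p]<0$.
Near a Voronoi vertex with unique normals, the diagram agrees to first order with the normal fan of the simplex with vertices $-u_i$.
So the vertex is positive if this simplex has the same orientation as the simplex of the sites $a_i=x-rp_i$.
For $K=B$ we have $u_i=p_i$, and nothing is inverted.
For the $L_p$ metrics, with $p$ even, L\^e \cite{Le} used degree theory to prove that the number of circumcenters is odd.

Isolated circumcenters may still be infinite in number.
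The following example is in the spirit of \cite{IKLM}.

\begin{example}[Infinitely many circumcenters]\label{exm:infinite}
  For $k=0,\dots,3$ let $\psi_k(t)=e^{-1/t}\bigl(-k^2/2+\delta_{k3}\sin(1/t)\bigr)$ for $t>0$, and $\psi_k(t)=0$ for $t\leq0$.
  These functions are smooth, and all their derivatives vanish at~$0$.
  Hence
  \[
    f(t,y) \ = \ \max_k\bigl(t^2+ky+\psi_k(t)\bigr)
  \]
  is convex, with $|f|<1$, on a small closed disk $U$ about the origin.
  Let $K\subset\R^3$ be the symmetric body given by $(t,y)\in U$ and $f(t,y)-1\leq z\leq1-f(-t,-y)$.

  Take sites $a_j=(t_j,y_j,z_j)$ close to $(0,j,j^2/2)$, for $j=0,\dots,3$.
  For a large integer $m$ and for $(y,z,\rho,\sigma)$ in a small ball about $(0,0,1,0)$, put $t=1/(2\pi m+\arcsin\sigma)$ and $\epsilon=e^{-1/t}/\rho$.
  The point $(t,\epsilon y,t^2+\epsilon z)+\epsilon a_j$ lies on the graph of $f$ if and only if
  \[
    z+z_j \ = \ 2tt_j+\epsilon t_j^2+\max_k\bigl(k(y+y_j)+\psi_k(t+\epsilon t_j)/\epsilon\bigr) \enspace.
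  \]
  For $m\to\infty$ the quotient $\psi_k(t+\epsilon t_j)/\epsilon$ tends to $\rho(-k^2/2+\delta_{k3}\sigma)$, uniformly in all parameters.
  So the maximum is eventually attained at $k=j$, and the four equations converge uniformly to
  \[
    z+z_j \ = \ j(y+y_j)-\rho j^2/2+\delta_{j3}\rho\sigma \enspace.
  \]
  For $a_j=(0,j,j^2/2)$ this system has the solution $(0,0,1,0)$.
  It is non-degenerate, since $1$, $j$, $j^2$ and $\delta_{j3}$ are linearly independent functions of~$j$.
  By invariance of the degree, the original system is solvable for all sites in a fixed neighborhood and all large~$m$.
  Each solution yields a circumcenter with radius $1/\epsilon$, and these radii tend to infinity.
\end{example}

\subsection{Integrating over circumcenters}

For $K=B$ the next lemma is the classical Blaschke--Petkantschin formula for spheres \cite[\S7.3]{SW}.

\begin{lemma}\label{lem:area}
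  For every non-negative Borel function $F(x,r,p_0,\dots,p_d)$,
  \[
    \int_{(\R^d)^{d+1}}\sum_{x\in\bis(a)}F\dd a \ = \ (d\cdot V)^{d+1}\int_{\R^d}\int_0^\infty r^{d^2-1}\;\E\bigl(|[u]|\,F\bigr)\dd r\dd x \enspace.
  \]
  On the left, $F$ is evaluated at $x$, its radius and its contact points.
\end{lemma}

\begin{proof}
  The map $(x,r,p)\mapsto(x-rp_0,\dots,x-rp_d)$ is locally Lipschitz on $\R^d\times(0,\infty)\times(\partial K)^{d+1}$, which is a Lipschitz manifold of dimension $d(d+1)$.
  Its fiber over a tuple of distinct sites corresponds bijectively to their circumcenters.
  At a point where each $p_i$ has a tangent hyperplane, split the $i$th factor of the target into that hyperplane and the line spanned by~$\theta_i$.
  A variation of $p_i$ affects only the first summand, and it is scaled by~$r$.
  A variation $(\dot x,\dot r)$ has the component $\langle\theta_i,\dot x\rangle-h_i\dot r$ in the second summand.
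  So the derivative is block triangular, and the Jacobian is
  \[
    r^{(d-1)(d+1)}\,\bigl|\det(h_i,\theta_i)_{i}\bigr| \ = \ r^{d^2-1}\,|[u]|\,h_0\cdots h_d \enspace.
  \]
  Now apply the area formula \cite[\S3.2]{Federer}.
\end{proof}

\section{The number of Voronoi vertices}
\label{sec:vertices}

\subsection{The vertex density}

Let the sites form a Poisson process of intensity one in~$\R^d$.
The \emph{vertex density} $\nu(K)$ is the expected number of Voronoi vertices in a set of unit volume.
It splits as $\nu_+(K)+\nu_-(K)$, according to whether the vertices are positive or inverted.

\begin{theorem}\label{thm:density}
  For every $K$ the vertex density is finite, and
  \[
    \nu(K) \ = \ \frac{d^{d-1}}{d+1}\,V\;\E|[u]| \,, \qquad
    \nu_+(K)-\nu_-(K) \ = \ \frac{d^{d-1}}{d+1}\,V\;\E\bigl([u]\sgn[p]\bigr) \enspace.
  \]
\end{theorem}

\begin{proof}
  By Corollary~\ref{cor:isolated}, almost surely every vertex has exactly $d+1$ nearest sites.
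  So the vertices are those circumcenters of $(d+1)$-sets of sites for which the interior of $x-rK$ contains no site, and each vertex arises once.
  A given set $x-rK$ is empty with probability $e^{-Vr^d}$.
  The Mecke formula \cite[\S3.2]{SW} and Lemma~\ref{lem:area} give
  \[
    \nu(K) \ = \ \frac{(d\cdot V)^{d+1}}{(d+1)!}\;\E|[u]|\int_0^\infty r^{d^2-1}e^{-Vr^d}\dd r \enspace.
  \]
  The integral equals $(d-1)!/(d\cdot V^d)$, and the expectation is finite since the normals are bounded.
  Restricting to $[u][p]>0$ and to $[u][p]<0$, and subtracting, gives the second formula.
\end{proof}

\begin{remark}
  Both formulas are invariant under invertible linear maps of~$K$.
  Up to a constant factor, $\E|[u]|$ is the volume of the zonoid in $\R^{d+1}$ generated by the random vector $(1,u_0)$.
  In this respect Theorem~\ref{thm:density} parallels the results of Matheron and Wieacker that express intersection densities of Poisson hypersurfaces through associated zonoids; see \cite[\S4.6]{SW}.
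\end{remark}

\subsection{Inverted vertices}

The normals can be eliminated from the signed count.
Let $A_K(\theta,\tau)$ be the $(d-1)$-dimensional volume of the section of $K$ by the hyperplane $\{y:\langle\theta,y\rangle=\tau\}$.
We integrate over the unit sphere with its surface measure.

\begin{theorem}\label{thm:signed}
  For every $K$ we have
  \begin{equation}\label{eq:signed}
    \nu_+(K)-\nu_-(K) \ = \ \frac{(d-1)!}{(d+1)\,V^d}\int_{S^{d-1}}\int_\R A_K(\theta,\tau)^{d+1}\dd\tau\dd\theta \enspace.
  \end{equation}
  Consequently, $\nu_+(K)-\nu_-(K)\leq\nu(B)$.
  For $d\geq3$ equality holds if and only if $K$ is an ellipsoid.
\end{theorem}

The proof uses Cayley's identity, in the following form; see \cite[Theorem~2.1]{CSS}.
Let $Y$ be a square matrix of variables with rows $(t_i,y_i)\in\R\times\R^d$, for $i=0,\dots,d$.
Let $\Omega$ be the determinant of the corresponding matrix of partial derivatives, and let $\Omega_i$ be the cofactor of $\partial/\partial t_i$ in it.
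Where $\det Y>0$ we have
\begin{equation}\label{eq:cayley}
  \begin{aligned}
    \Omega(\det Y)^s \ &= \ s(s+1)\cdots(s+d)\,(\det Y)^{s-1} \enspace,\\
    \Omega_i(\det Y)^s \ &= \ s(s+1)\cdots(s+d-1)\,t_i\,(\det Y)^{s-1} \enspace.
  \end{aligned}
\end{equation}

\begin{lemma}\label{lem:moments}
  For all real $s>d+1$,
  \begin{equation}\label{eq:moments}
    (d\cdot V)^{d+1}\,\E\bigl([u]\,|[p]|^s\sgn[p]\bigr) \ = \ d\cdot s(s+1)\cdots(s+d)\int_{K^{d+1}}|[y]|^{s-1}\dd y \enspace.
  \end{equation}
\end{lemma}

\begin{proof}
  The function $F(y_0,\dots,y_d)=|[y]|^s\sgn[y]$ is $d+1$ times continuously differentiable.
  Applying \eqref{eq:div} in each of its arguments turns the left-hand side into $\int_{K^{d+1}}\mathcal DF\dd y$.
  Here $\mathcal D$ is the determinant of the matrix of operators with rows $(d+\langle y_i,\nabla_i\rangle,\nabla_i)$; entries from different rows commute.

  Where $[y]>0$, the function $F$ is the restriction of $(\det Y)^s$ to $t_0=\dots=t_d=1$.
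  The function $\Omega_i(\det Y)^s$ is homogeneous of degree $s$ in the $i$th row.
  So, at $t_i=1$, the operator $\langle y_i,\nabla_i\rangle$ acts on it as $s-\partial/\partial t_i$.
  Expanding $\mathcal D$ along its first column and using \eqref{eq:cayley} yields
  \[
    \mathcal DF \ = \ \Bigl((d+s)\sum_{i=0}^d\Omega_i-\Omega\Bigr)(\det Y)^s \ = \ d\cdot s(s+1)\cdots(s+d)\,[y]^{s-1} \enspace.
  \]
  Exchanging $y_0$ and $y_1$ changes the signs of both $\mathcal D$ and~$F$.
  Hence the same formula, with $|[y]|$ in place of $[y]$, holds where $[y]<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
  Let $H=\{y:\langle\theta,y\rangle=\tau\}$ be the hyperplane through $y_1,\dots,y_d$, and let $W$ be $(d-1)!$ times the volume of the simplex which they span.
  Then $|[y]|=W\cdot|\langle\theta,y_0\rangle-\tau|$.
  By the affine Blaschke--Petkantschin formula \cite[\S7.2]{SW}, integrating over $y_1,\dots,y_d$ is the same as integrating over $\theta$, $\tau$ and $H^d$ with the density $W/2$.
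  Therefore, for $s>0$,
  \[
    s\int_{K^{d+1}}|[y]|^{s-1}\dd y \ = \ \frac12\iint\Bigl(\int_{(K\cap H)^d}W^s\Bigr)\Bigl(s\int_\R|\tau'-\tau|^{s-1}A_K(\theta,\tau')\dd\tau'\Bigr)\dd\tau\dd\theta \enspace.
  \]
  Only hyperplanes which meet $K$ contribute.
  For these, both brackets are bounded uniformly in $0<s\leq1$.
  As $s\to0$ they tend to $A_K(\theta,\tau)^d$ and $2A_K(\theta,\tau)$, respectively, unless $H$ supports~$K$.

  In particular, the integral in \eqref{eq:moments} is finite for all $s>0$.
  So both sides of \eqref{eq:moments} are holomorphic for $\operatorname{Re}s>0$, and they agree there.
  Letting $s\to0$ gives
  \[
    (d\cdot V)^{d+1}\,\E\bigl([u]\sgn[p]\bigr) \ = \ d\cdot d!\iint A_K^{d+1}\dd\tau\dd\theta \enspace.
  \]
  Together with Theorem~\ref{thm:density} this is \eqref{eq:signed}.

  A theorem of Schneider \cite{Schneider}, see also \cite[\S8.6]{SW}, says that $V^{-d}\iint A_K^{d+1}$ is maximal for ellipsoids and, if $d\geq3$, for no other convex body.
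  As $\nu_-(B)=0$, the remaining claims follow.
\end{proof}

\begin{corollary}\label{cor:inverted}
  For every $K$ we have $\nu_-(K)\geq\frac12\bigl(\nu(K)-\nu(B)\bigr)$.
\end{corollary}

\begin{example}\label{exm:ball}
  Let $\kappa_m$ be the volume of the Euclidean unit ball in~$\R^m$.
  We have $A_B(\theta,\tau)=\kappa_{d-1}(1-\tau^2)^{(d-1)/2}$, and \eqref{eq:signed} recovers the classical value
  \[
    \nu(B) \ = \ \frac{d!}{d+1}\cdot\frac{\kappa_{d-1}^{d+1}}{\kappa_d^{d-1}}\cdot\frac{\kappa_{d^2}}{\kappa_{d^2-1}} \enspace.
  \]
  In the plane the normals of any $K$ come in the same cyclic order as the boundary points, so that $\nu_-(K)=0$.
  Then \eqref{eq:signed} and Crofton's formula $\iint A_K^3=6V^2$ give $\nu(K)=2$, as Euler's relation predicts.
\end{example}

\subsection{Comparing norms}

We now relate $\nu(K)$ to the projection body.
By Theorem~\ref{thm:density} and \eqref{eq:D},
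\begin{equation}\label{eq:theta}
  \nu(K) \ = \ \frac{\vartheta(K)\,D(K)}{d(d+1)} \,, \qquad\text{where}\quad \vartheta(K) \ := \ \frac{\E|[u]|}{\E|\det(u_1,\dots,u_d)|} \enspace.
\end{equation}

\begin{lemma}\label{lem:theta}
  We always have $1\leq\vartheta(K)\leq d+1$.
  If $K=-K$, then $\vartheta(K)\geq c_{d+1}$.
  Moreover, $\vartheta(B)\leq\sqrt{d+1}$.
\end{lemma}

\begin{proof}
  Expand $[u]=\Delta_0+\dots+\Delta_d$ along the column of ones.
  Each $|\Delta_i|$ has the distribution of $|\det(u_1,\dots,u_d)|$, whence $\vartheta(K)\leq d+1$.
  Since $\E u_0=0$, the mean of $[u]$ over $u_0$ is $\Delta_0$, whence $\vartheta(K)\geq1$.

  If $K=-K$, multiplying the $u_i$ by independent signs does not change their distribution.
  This turns $|[u]|$ into $|\det(\epsilon_i,u_i)_i|=|\sum\epsilon_i\Delta_i|$.
  The mean of the latter over the signs is a convex function of $(\Delta_0,\dots,\Delta_d)$ which is invariant under permutations and sign changes.
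  So it does not increase if each $\Delta_i$ is replaced by the average of $|\Delta_0|,\dots,|\Delta_d|$.
  This gives $\vartheta(K)\geq c_{d+1}$.

  From $\Pi B=\kappa_{d-1}B$ we get $D(B)=d!\,\kappa_{d-1}^d\kappa_d^{2-d}$.
  By Example~\ref{exm:ball} and \eqref{eq:theta},
  \[
    \vartheta(B) \ = \ d\cdot\frac{\kappa_{d-1}}{\kappa_d}\cdot\frac{\kappa_{d^2}}{\kappa_{d^2-1}} \enspace.
  \]
  The last claim follows from the standard bounds $m\leq2\pi(\kappa_{m-1}/\kappa_m)^2\leq m+1$.
\end{proof}

Petty conjectured that $D(K)\geq D(B)$ for every convex body of dimension $d\geq3$.
This was proved by Chen, Feng, Li, Xi and Xu \cite{CFLXX} for $d=3$, and by OpenAI \cite{OpenAI} for $d\geq4$.
We use it only in the next theorem.

\begin{theorem}\label{thm:euclid}
  For every norm on $\R^d$, with unit ball $K$, we have $\nu(K)\geq\nu(B)/\sqrt2$.
\end{theorem}

\begin{proof}
  The planar case is in Example~\ref{exm:ball}.
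  For $d\geq3$ we combine \eqref{eq:theta}, Lemma~\ref{lem:theta}, \eqref{eq:ck} and the inequality $D(K)\geq D(B)$:
  \[
    \frac{\nu(K)}{\nu(B)} \ = \ \frac{\vartheta(K)}{\vartheta(B)}\cdot\frac{D(K)}{D(B)} \ \geq \ \frac{c_{d+1}}{\sqrt{d+1}} \ \geq \ \frac1{\sqrt2} \enspace. \qedhere
  \]
\end{proof}

For $d=3$ the exact values $c_4=3/2$ and $\vartheta(B)=64/35$ improve the factor to $105/128$.

\begin{question}
  Is $\nu(K)\geq\nu(B)$ for all $K$, with equality only for ellipsoids if $d\geq3$?
  By Theorem~\ref{thm:signed} this would place the Euclidean constant between the signed and the unsigned vertex density of every convex distance function.
\end{question}

The order of magnitude of $\nu(K)$ can be read off from a classical invariant.
Let $\iq(K)$ be the least surface area of a linear image of $K$ of volume one.
The link between $\iq(K)$ and the volume of $\Pi K$ used below is due to Giannopoulos and Papadimitrakis \cite{GP}.

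\begin{theorem}\label{thm:iq}
  For every $K$ we have
  \[
    \frac1{d(d+1)}\left(\frac{\iq(K)}{e}\right)^d \ \leq \ \nu(K) \ \leq \ \left(\frac{\iq(K)}{\sqrt e}\right)^d \enspace.
  \]
\end{theorem}

\begin{proof}
  We may assume that $K$ has volume one and surface area $\iq(K)$.
  Let $\theta_1,\dots,\theta_d$ be the unit normals at independent points chosen uniformly with respect to $S$, and put $X=|\det(\theta_1,\dots,\theta_d)|$.
  Then $D(K)=\iq(K)^d\,\E X$, by \eqref{eq:D}.
  In the position of least surface area, $\E(\theta_1\theta_1^\top)$ is $1/d$ times the identity \cite{Petty}.
  Expanding the determinant gives $\E X^2=d!/d^d$.
  As $0\leq X\leq1$, Stirling's formula yields
  \[
    e^{-d} \ \leq \ \frac{d!}{d^d} \ \leq \ \E X \ \leq \ \sqrt{\frac{d!}{d^d}} \ \leq \ d\cdot e^{-d/2} \enspace.
  \]
  Now apply \eqref{eq:theta} and $1\leq\vartheta(K)\leq d+1$.
\end{proof}

By the isoperimetric inequality and Ball's reverse inequality \cite{Ball}, $\iq(K)$ lies between its values for the ball and the simplex, which are of order $\sqrt d$ and $d$, respectively.
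So $\nu(K)\leq(Cd)^d$ for all $K$, with an absolute constant~$C$.
The cross-polytope has $\iq\leq2e\sqrt d$.
Thus the $L_1$ norm lies at the Euclidean end of this range.

\section{Tropical Voronoi diagrams of random sites}
\label{sec:tropical}

\subsection{Finitely many sites}

Example~\ref{exm:infinite} shows that, for finitely many sites, distant vertices can make the expected number of vertices infinite.
For polyhedral norms they are negligible.

\begin{theorem}\label{thm:finite}
  Let $K$ be a polytope, and let $Q\subset\R^d$ be any convex body.
  The expected number of vertices in the Voronoi diagram of $n$ independent uniform sites in $Q$ is
  \[
    \nu(K)\,n+O\bigl(n^{1-1/d}\log^{d+1}n\bigr) \enspace.
  \]
\end{theorem}

\begin{proof}
  We assume that $\vol(Q)=1$ and that $n$ is large.
  The letters $c$ and $C$ denote positive constants which depend only on $K$ and~$Q$.
  For a center $x$ and a radius $r$ let $M=Q\cap(x-rK)$ and $m=\vol(M)$.
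  For a facet $F_i$ of $K$ with normal $u_i$ let $\sigma_i=\vol_{d-1}(Q\cap(x-rF_i))/|u_i|$.
  By Corollary~\ref{cor:isolated} and Lemma~\ref{lem:area} the expected number of vertices is
  \begin{equation}\label{eq:finite}
    \binom n{d+1}\sum_{F_0,\dots,F_d}|[u]|\iint\sigma_0\cdots\sigma_d\,(1-m)^{n-d-1}\dd r\dd x \enspace.
  \end{equation}

  First consider the pairs $(x,r)$ with $x-rK\subset Q$.
  Here $m=Vr^d\leq1$, and for fixed $r$ the admissible centers fill a set of volume $1-O(r)$.
  Using $m$ as the variable of integration, these pairs contribute
  \[
    \binom n{d+1}d^d\,V\,\E|[u]|\int_0^1m^{d-1}(1-m)^{n-d-1}\bigl(1-O(m^{1/d})\bigr)\dd m \ = \ \nu(K)\,n+O(n^{1-1/d}) \enspace.
  \]

  For the remaining pairs, fix facets with $[u]\neq0$.
  We may assume that all $\sigma_i$ are positive.
  We may also assume that $m>0$, since otherwise the hyperplane spanned by $x-rF_0$ supports $Q$, which happens only for a null set of pairs.
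  Let $w_i$ be the length of the interval $\langle u_i,M\rangle$, so that $cm\leq w_i\leq C$.
  The convex set $M$ contains a pyramid with base $Q\cap(x-rF_i)$ and height $w_i/|u_i|$.
  Hence $\sigma_i\leq d\cdot m/w_i$.

  For $y\in M$ put $t_i=r-\langle u_i,x-y\rangle$, which lies in $[0,w_i]$.
  With $\gamma=1/\log n$ we get $w_i\geq t_i^{1-\gamma}(cm)^\gamma$.
  Averaging over $y\in M$ gives
  \[
    \sigma_0\cdots\sigma_d \ \leq \ C\,m^{d-\gamma(d+1)}\int_M(t_0\cdots t_d)^{\gamma-1}\dd y \enspace.
  \]
  Let $\delta(y)$ be the Euclidean distance from $y$ to $\partial Q$.
  As $x-rK$ contains $y$ and is not contained in $Q$, its diameter is at least $\delta(y)$.
  Shrinking it towards $y$ until its diameter is $\delta(y)$ produces a subset of~$M$.
  Therefore $m\geq c\,\delta(y)^d$, and
  \[
    n^{d+1}m^{d-\gamma(d+1)}(1-m)^{n-d-1} \ \leq \ C\,n^{1+\gamma(d+1)}e^{-nm/4} \ \leq \ C\,n\,e^{-cn\delta(y)^d} \enspace.
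  \]
  For fixed $y$ the map $(x,r)\mapsto(t_0,\dots,t_d)$ is affine, with Jacobian $|[u]|$.
  So the contribution to \eqref{eq:finite} is at most
  \[
    C\,n\int_Qe^{-cn\delta(y)^d}\dd y\ \Bigl(\int_0^Ct^{\gamma-1}\dd t\Bigr)^{d+1} \ = \ O\bigl(n^{1-1/d}\,\gamma^{-d-1}\bigr) \enspace,
  \]
  because the points of $Q$ with $\delta(y)\leq\tau$ fill a volume of $O(\tau)$.
\end{proof}

\subsection{The tropical vertex density}

The tropical unit ball $\tball\subset\R^{d+1}/\R\ones$ is given by the inequalities $x_i-x_j\leq1$.
Its normals are the roots $e_i-e_j$, which we view as the arcs of the complete directed graph on $d+1$ nodes.
The affinely independent sets of roots are described in \cite[\S3.1]{CJS} in terms of unbalanced cycles.
For \eqref{eq:main} we also need their determinants.

\begin{theorem}\label{thm:tropical}
  The vertex density of the tropical norm is
  \[
    \nu(\tball) \ = \ \frac{2^d\,d!}{d^2}\,\sum_{k=2}^{d+1}c_k\prod_{j=1}^{k-1}\Bigl(1-\frac j{d+1}\Bigr) \ = \ \Theta\bigl(2^d\,d!\,d^{-5/4}\bigr) \enspace.
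  \]
\end{theorem}

\begin{proof}
  Put $N=d+1$.
  We take coordinates in a basis of the lattice $\Z^N/\Z\ones$, whose dual is the root lattice.
  The ball $\tball$ is the image of the cube $[0,1]^N$.
  It is a zonotope with $N$ generators, any $d$ of which form a lattice basis, and so $V=N$.
  By symmetry the $u_i$ are uniformly distributed on the arcs.

  If the multigraph formed by $u_0,\dots,u_d$ is disconnected, then the $u_i$ do not span, and $[u]=0$.
  Otherwise it has exactly one cycle, of some length $k\geq2$.
  In the expansion $[u]=\sum\Delta_i$ we have $\Delta_i=\pm1$ if deleting $u_i$ leaves a tree, and $\Delta_i=0$ otherwise.
  Since $\sum\Delta_iu_i=0$, the signs record the directions of the arcs along the cycle.
  So $|[u]|$ is the absolute difference between the numbers of forward and backward arcs of the cycle.
  Its mean over all orientations is~$c_k$.

  There are $kN^{N-k-1}$ forests on $N$ nodes with $k$ prescribed roots.
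  Hence the number of sequences of $N$ undirected edges which form a connected multigraph with a cycle of length $k$ is
  \[
    \frac{N!}{2k\,(N-k)!}\cdot kN^{N-k-1}\cdot N! \ = \ \frac{N!\,N^{N-1}}2\prod_{j=1}^{k-1}\Bigl(1-\frac jN\Bigr) \enspace.
  \]
  This includes the case $k=2$, where there are twice as many cycles as the first factor indicates, but only $N!/2$ orderings.
  The total number of sequences is $(Nd/2)^N$.
  Now Theorem~\ref{thm:density} gives the formula.

  The product is at most $e^{-k(k-1)/(2N)}$, and it is at least $1/2$ for $k\leq\sqrt N$.
  By \eqref{eq:ck} the sum is therefore of order $d^{3/4}$.
\end{proof}

\begin{example}\label{exm:table}
  The unit ball of the asymmetric tropical distance is a simplex \cite{AM}.
  In suitable coordinates its normals are $e_1,\dots,e_d$ and $-(e_1+\dots+e_d)$, each with probability $1/(d+1)$, and $V=(d+1)^d/d!$.
  Here $|[u]|=d+1$ if the $u_i$ are distinct, and $[u]=0$ otherwise.
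  This gives $\nu=d^{d-1}$.

  For the cube $[-1,1]^d$ the normals are the vectors $\pm e_i$.
  Exactly $(d+1)!\cdot d\cdot2^{d-1}$ sequences of them have $[u]\neq0$, and then $|[u]|=2$.
  This gives $\nu=2^{d-1}(d-1)!$.
  The first vertex densities are as follows.
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{l|cccc}
      & d=2 & d=3 & d=4 & d=5\\ \hline
      \text{Euclidean} & 2 & 24\pi^2/35\approx6.77 & 286/9\approx31.78 & \approx186.74\\
      \text{tropical} & 2 & 31/4=7.75 & 1128/25=45.12 & 3160/9\approx351.11\\
      \text{maximum norm} & 2 & 8 & 48 & 384\\
      \text{asymmetric tropical} & 2 & 9 & 64 & 625
    \end{array}
  \]
\end{example}

By Corollary~\ref{cor:inverted}, a tropical Poisson--Voronoi diagram in dimension three has more than $0.49$ inverted vertices per site.
In high dimensions the effect is as strong as it can be.

\begin{corollary}
  The proportion $\nu_-(\tball)/\nu(\tball)$ of inverted vertices in the tropical Voronoi diagram of Poisson sites tends to $1/2$ as $d\to\infty$.
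\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:signed} we have $0<\nu_+(\tball)-\nu_-(\tball)\leq\nu(B)$.
  By Theorems~\ref{thm:iq} and~\ref{thm:tropical}, $\nu(B)^{1/d}$ is of order $\sqrt d$, whereas $\nu(\tball)^{1/d}$ is of order~$d$.
\end{proof}

\end{document}
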